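# Selection of Superfluid Phases of ³He in Aerogel Beyond the Robustness Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin's criterion for long-range order of superfluid ³He in isotropic aerogel admits a large family of "robust" order parameters. We derive a second necessary condition, which leaves only the Balian–Werthamer state. It first appears in the second order in the random field. For a lattice functional it is then proved without any expansion: as a lower bound on fluctuations for Fomin's interaction, and exactly when all random terms of second and fourth degree allowed by symmetry are present. All equal-spin-pairing states violate the combined criterion, as does the proposed robust form of the B phase in a magnetic field.

## 1. INTRODUCTION

The condensate of superfluid ³He is described by a complex 3×3 matrix $A_{\mu j}$ with a spin index $\mu$ and an orbital index $j$ [1]. In the B phase it has the Balian–Werthamer (BW) form

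$$A=\frac{\Delta}{\sqrt3}\,e^{i\varphi}R,\qquad R\in SO(3). \tag{1}$$

Aerogel acts on the orbital index as a random anisotropy. The order parameter then becomes $\bar A+a(\mathbf r)$, where $a$ has zero average, and long-range order means $\bar A\ne0$. By the argument of Larkin, Imry and Ma [2], this disorder destroys the orientational order of the A phase [3]. The question is which $\bar A$ can survive.

Introduce the orbital tensors

$$P=A^\dagger A,\qquad Q=\operatorname{Re}P,\qquad S=A^TA .$$

Fomin [4,5] showed that fluctuations of the first order in the random field diverge unless

$$Q(\bar A)\propto\mathbb 1 . \tag{2}$$

He called the solutions of Eq. (2) robust and concluded that they keep long-range order. They form a 13-parameter family, which includes equal-spin-pairing states proposed for the A-like phase. He expected further selection to depend on the unknown correlation functions of the aerogel [5].

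Mineev and Zhitomirsky, and Volovik, objected on energetic grounds to the robust A-like state [6]. Fomin replied that fluctuations can stabilize it [7]. Experiments favour a disordered A phase [8]. To our knowledge, this discussion left open whether Eq. (2) protects a state that is energetically favourable. The theorem of Aizenman and Wehr [9] and its quantitative versions [10] do not settle the point. They constrain the quantity conjugate to the random field, which here is $Q$ and not $A$.

We show that Eq. (2) must be supplemented by

$$S(\bar A)\propto\mathbb 1 , \tag{3}$$

and that the two conditions together give Eq. (1). Section 3 derives Eq. (3) within the expansion used in Ref. [4]. Section 4 gives two nonperturbative results, Eqs. (25) and (27).

## 2. RANDOM FIELD

We regard $A$ as a vector with 18 real components and scalar product $(A,B)=\operatorname{Re}\operatorname{tr}A^\dagger B$. Orbital rotations act as $A\to AR$. In units of the density of states, the Ginzburg–Landau (GL) functional of Ref. [4] is

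$$\mathcal F=\int d^3r\,\big[(A,\hat KA)+V(A)+(A,A\eta)\big]. \tag{4}$$

Here $\eta(\mathbf r)$ is a real symmetric random tensor. The gradient operator is

$$\hat K(\mathbf k)A=\tfrac12A\,[K_1k^2+(K_2+K_3)\mathbf k\mathbf k^T],$$

and it is assumed positive for $\mathbf k\neq0$. The potential is

$$V=\tau\operatorname{tr}Q+\tfrac12\big[\beta_1|\operatorname{tr}S|^2+\beta_2(\operatorname{tr}Q)^2+\beta_3\operatorname{tr}PP^*+\beta_4\operatorname{tr}P^2+\beta_5\operatorname{tr}SS^*\big]. \tag{5}$$

We take $\tau<0$ and assume that the quartic part is at least $b|A|^4$ with $b>0$. As usual, $\beta_{15}=\beta_1+\beta_5$ and $\beta_{234}=\beta_2+\beta_3+\beta_4$. In weak coupling the five coefficients are in the ratio $-1:2:2:2:-2$, so $\beta_{15}\neq0$. The dipole energy is neglected, as in the derivation of Eq. (2). A superscript $(a)$ marks the traceless part of a tensor.

Three algebraic facts will be needed.

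First, *a nonzero matrix obeying Eqs. (2) and (3) has the form (1).* Let $Q=q_0\mathbb 1$ and $S=s_0\mathbb 1$, and choose the overall phase so that $s_0\ge0$. Write $A=A_1+iA_2$ with $A_1,A_2$ real. Then

$$A_1^TA_1=\tfrac12(q_0+s_0)\mathbb 1,\qquad A_2^TA_2=\tfrac12(q_0-s_0)\mathbb 1,\qquad A_1^TA_2=-A_2^TA_1 .$$

An antisymmetric 3×3 matrix is singular, so $\det A_1\det A_2=0$. Since $\det A_1\ne0$, we get $q_0=s_0$ and $A_2=0$. Thus $A_1$ is proportional to an orthogonal matrix, and its sign can be absorbed in the phase.

Second, we need the anisotropy of the matrix of second derivatives $\mathcal M=\frac12V''(A)$. For a pair of orthonormal vectors $\mathbf e_1,\mathbf e_2$ define

$$u_+=\mathbf e_1\mathbf e_1^T-\mathbf e_2\mathbf e_2^T,\qquad u_\times=\mathbf e_1\mathbf e_2^T+\mathbf e_2\mathbf e_1^T,\qquad \chi(S)=|S_{11}-S_{22}|^2-4|S_{12}|^2 ,$$

with components taken along $\mathbf e_1,\mathbf e_2$. A rotation by $\pi/4$ turns $u_+$ into $u_\times$. Also $u_+^2=u_\times^2$, so $|Au_+|=|Au_\times|$. For every $A$,

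$$\Lambda\equiv(Au_+,\mathcal MAu_+)-(Au_\times,\mathcal MAu_\times)=2\beta_{15}\,\chi(S)+2\beta_{234}\,\chi(Q). \tag{6}$$

To see this, note that $(Au,\mathcal MAu)$ is the coefficient of $\epsilon^2$ in $V(A+\epsilon Au)$. With $U=(\mathbb 1+\epsilon u)^2$, this potential equals $\tau\operatorname{tr}QU+\frac12\mathcal V(U)$, where

$$\mathcal V(U)=\beta_1|\operatorname{tr}SU|^2+\beta_2(\operatorname{tr}QU)^2+\beta_3\operatorname{tr}PUP^*U+\beta_4\operatorname{tr}PUPU+\beta_5\operatorname{tr}SUS^*U .$$

The coefficient of $\epsilon^2$ is $2\mathcal V(u)$ plus terms linear in $u^2$, and the latter cancel in $\Lambda$. For any matrices $Y,Z$, the values of $\operatorname{tr}YuZu$ at $u_+$ and at $u_\times$ differ by

$$(Y_{11}-Y_{22})(Z_{11}-Z_{22})-(Y_{12}+Y_{21})(Z_{12}+Z_{21}).$$

The same holds for $\operatorname{tr}Yu\,\operatorname{tr}Zu$. Applying this to the five terms of $\mathcal V$ gives Eq. (6).

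Third, there is a number $c>0$ such that for every complex symmetric $S$

$$\max_{\mathbf e_1,\mathbf e_2}|\chi(S)|\ge c\,|S^{(a)}|^2 . \tag{7}$$

By homogeneity and compactness it is enough to show that $\chi\equiv0$ implies $S^{(a)}=0$. With $\mathbf z=\mathbf e_1+i\mathbf e_2$ we have $\chi=\operatorname{Re}[(\mathbf z^TS\mathbf z)(\mathbf z^TS^*\mathbf z)]$. Turning the pair in its plane multiplies the product by an arbitrary phase. Hence the product itself vanishes whenever $\mathbf z^T\mathbf z=0$.

Put $\mathbf z=(1-y^2,\,i(1+y^2),\,2y)$. Both factors become polynomials in $y$, so one of them vanishes identically. Its five coefficients are the five independent components of $S^{(a)}$ or of its complex conjugate. This proves Eq. (7).

## 3. CRITERION FOR SELECTION OF THE PHASES

In this section $\eta$ is Gaussian and traceless, with zero mean. Its five orthonormal components are independent, with a continuous integrable spectral density $\Phi(k)$ and $\Phi(0)>0$. We use the iteration scheme of Refs. [4,11] and carry it one step further, keeping the anisotropy of the gradient energy.

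In the zeroth order $\bar A$ is a local minimum of $V$. Substitute $A=\bar A+a_1+a_2+\dots$ in the GL equation $\hat KA+\frac12V'(A)+A\eta=0$. This gives

$$(\hat K+\mathcal M)a_n=j_n,\qquad j_1=-\bar A\eta,\qquad j_2=-a_1\eta-\tfrac14V'''(a_1,a_1,\cdot). \tag{8}$$

The uniform part of $j_2$ only corrects $\bar A$, and we consider $\mathbf k\ne0$. The Fourier transformation is applied to the 18 real components. The matrix $G(\mathbf k)=[\hat K(\mathbf k)+\mathcal M]^{-1}$ is real, symmetric, even and rational in $\mathbf k$.

Let $J$ be a generator of orbital rotations and put $\omega=\bar AJ$. Since $\mathcal M\omega=0$, Eq. (8) gives $(\omega,j_n)=(\hat K\omega,a_n)$ for each Fourier component. Therefore

$$\langle|a_n|^2\rangle\ge\text{const}\int\Sigma_n(\mathbf k)\,\frac{d^3k}{k^4}, \tag{9}$$

where $\Sigma_n$ is the spectral density of the random torque $(\omega,j_n)$. The scheme is inconsistent if $\Sigma_n$ stays bounded away from zero as $k\to0$.

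In the first order $(\omega,j_1)=-\frac12\operatorname{tr}(\eta\,[Q,J])$. Hence $Q$ must commute with every $J$, which is Fomin's condition (2).

In the second order,

$$(\omega,j_2(\mathbf k))=\int\frac{d^3q}{(2\pi)^3}\;\sigma_{\mathbf q,\mathbf k-\mathbf q}\big(\eta(\mathbf q),\eta(\mathbf k-\mathbf q)\big).$$

The symmetrized kernel is

$$\sigma_{\mathbf q,\mathbf q'}(u,u')=-\tfrac12\big[(\omega,au')+(\omega,a'u)+\tfrac12V'''(\omega,a,a')\big], \tag{10}$$

where $a=-G(\mathbf q)\bar Au$ and $a'=-G(\mathbf q')\bar Au'$. Compare it with the response function

$$\Gamma_{\mathbf q}(u,u')=(\bar Au,\,G(\mathbf q)\bar Au'). \tag{11}$$

Under a small rotation $\bar A\to\bar A+\theta\omega$, the matrix $\mathcal M$ changes by $\delta\mathcal M=\frac12\theta V'''(\omega,\cdot,\cdot)$, and $G$ changes by $-G\,\delta\mathcal M\,G$. Differentiation of Eq. (11) then gives $\sigma_{\mathbf q,-\mathbf q}=\frac12\partial_\theta\Gamma_{\mathbf q}$. By Wick's theorem and Fatou's lemma,

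$$\liminf_{k\to0}\Sigma_2(\mathbf k)\ge\frac12\int\frac{d^3q}{(2\pi)^3}\,\Phi(q)^2\,\big\|\partial_\theta\Gamma_{\mathbf q}\big\|^2 . \tag{12}$$

The squared norm is the sum of the squared matrix elements between traceless tensors.

The integrand is nonnegative. The divergence in Eq. (9) can therefore be avoided only if $\partial_\theta\Gamma_{\mathbf q}=0$ for every $J$ and all small $\mathbf q\neq 0$. Because $\Gamma_{\mathbf q}$ is rational, this must then hold for all $\mathbf q\ne0$, and we may test it at large $q$. The step is purely algebraic and does not use the GL theory at short distances.

Take $J$ to generate rotations about $\mathbf q$, and take $\mathbf e_1,\mathbf e_2\perp\mathbf q$. These rotations commute with $\hat K(\mathbf q)$, so turning $\bar A$ in Eq. (11) is equivalent to turning $u$ and $u'$. The condition becomes invariance of $\Gamma_{\mathbf q}$ under such turns. In particular, $\Gamma_{\mathbf q}(u_+,u_+)=\Gamma_{\mathbf q}(u_\times,u_\times)$.

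For both tensors $u\mathbf q=0$, so $\hat K\bar Au=t\bar Au$ with $t=K_1q^2/2$. Expanding $G=\hat K^{-1}-\hat K^{-1}\mathcal M\hat K^{-1}+\dots$ and using Eqs. (6) and (2), we find

$$\Gamma_{\mathbf q}(u_+,u_+)-\Gamma_{\mathbf q}(u_\times,u_\times)=-\frac{2\beta_{15}\,\chi(S)}{t^2}+O(t^{-3}). \tag{13}$$

The direction of $\mathbf q$ is arbitrary. For $\beta_{15}\ne0$, $\chi(S)$ must thus vanish for every pair $\mathbf e_1,\mathbf e_2$, and Eq. (7) gives Eq. (3).

Conversely, an orbital rotation of the matrix (1) is equivalent to a spin rotation, which leaves $\Gamma_{\mathbf q}$ unchanged. We arrive at the criterion:

*For $\beta_{15}\ne0$ the long-wavelength random torque vanishes in the first two orders if and only if $\bar A$ has the BW form. For every other nonzero $\bar A$ the fluctuations diverge, whatever the gradient coefficients and the function $\Phi$.*

Equation (13) describes a random anisotropy of the fourth rank generated by one of the second rank. Such generation is familiar for random magnets [12]. In a robust state it supplies the leading torque.

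Cutting off the integral (9) gives an order-of-magnitude estimate of the length over which orientation is lost. For a nonrobust state it is $\xi_1\sim K_1^2/\Phi(0)$. For a robust state far from BW it is $\xi_1^2/\xi(T)$, where $\xi(T)$ is the coherence length.

An explicit example is the α state [13], $\bar A\propto\operatorname{diag}(1,e^{2\pi i/3},e^{-2\pi i/3})$. It has $P\propto\mathbb 1$ and $\operatorname{tr}S=0$. It is therefore robust, and it is an absolute minimum of $V$ when $\beta_3=\beta_5=0$ and $\beta_1,\beta_2,\beta_4>0$. Nevertheless it violates Eq. (3).

Some restriction on the $\beta$'s is unavoidable. For $\beta_1=\beta_5=0$ the functional is invariant under all unitary transformations of the spin index, and the α and BW states are equivalent.

## 4. CRITERION BEYOND PERTURBATION THEORY

The expansion is formal, and it does not cover states stabilized by fluctuations [7]. To dispense with it we put the functional on a periodic cubic lattice of $N^3$ sites and use an isotropic gradient energy:

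$$\mathcal F=K\sum_{\langle xy\rangle}|A_x-A_y|^2+\sum_x\big[V(A_x)-(h,A_x)\big]+\sum_Xw_X(A). \tag{14}$$

The small auxiliary field $h$ selects an orientation. The index $X$ runs over sets of at most four sites, of diameter less than $N/3$. Each $w_X$ is a random element of a linear space $W_X$ of polynomials in $A_x$, $x\in X$, with terms of degree two and four. We assume:

1. The $w_X$ are independent, and their distribution is translation invariant.
2. $W_X$ and the distribution of $w_X$ are invariant under independent rotations $A_x\to A_xR_x$.
3. The distribution has a smooth, compactly supported density $p$ on $W_X$, with $\int|\nabla p|^2/p<\infty$.
4. $|\partial w_X/\partial A_x|\le\sum_{y\in X}(\mu_X|A_y|+\nu_X|A_y|^3)$, where $\sum_{X\ni0}\mu_X<\infty$ and $\nu\equiv\sum_{X\ni0}\nu_X<b$.

Two cases will be considered.

**Model I** contains only Fomin's interaction, $w_{\{x\}}=(A_x,A_x\eta_x)$. Here $\eta_x/\lambda$ has a fixed isotropic distribution with zero mean, and $0<\lambda\le1$. It is normalized so that $\langle\eta\operatorname{tr}(\eta u)\rangle=\lambda^2u$ for traceless symmetric $u$.

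In **Model II** each $W_X$ contains all polynomials of the above type that are invariant under spin rotations, gauge transformations and time reversal. The terms beyond Model I may be arbitrarily weak and may fall off arbitrarily fast with the size of $X$. Adding weak generic couplings of this kind is a device known from spin-glass theory.

Configurations have weight $e^{-\mathcal F/\Theta}$, where $\Theta$ measures thermal fluctuations, and $F(w)$ is the free energy. The symbol $\mathsf E$ denotes the disorder average, $\langle\cdot\rangle_{\rm th}$ the thermal average, and $\langle\cdot\rangle=\mathsf E\langle\cdot\rangle_{\rm th}$. By "lim" we mean $N\to\infty$ followed by $h\to0$, along any sequences for which the averages converge. Constants $C$ do not depend on $N$ or $h$, and they stay bounded as $\Theta\to0$.

**Moments.** Integration by parts gives $\langle|A_x|^2(A_x,\partial\mathcal F/\partial A_x)\rangle=20\,\Theta\langle|A_x|^2\rangle$. Put $m=\langle|A_x|^6\rangle$. Assumption 4, Hölder's inequality and translation invariance turn this identity into $4(b-\nu)m\le C(1+m^{2/3})$. Hence

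$$\langle|A_x|^6\rangle\le C. \tag{15}$$

**Isotropy of averages.** This step adapts the comparison of twist energy with free-energy fluctuations used in Refs. [9,10].

Let $\Omega$ be a cube of side $L<N/4$. Let $\phi_x$ lie between 0 and 1, equal 1 in $\Omega$, vanish outside the concentric cube of side $3L$, and change by at most $1/L$ along a bond. Let $J$ generate rotations about a unit axis. Denote by $w^\theta$ the disorder obtained by substituting $A_xe^{\theta\phi_xJ}$ for $A_x$ in every $w_X$. By assumption 2 it has the same distribution as $w$.

In $F(w^\theta)$, a change of integration variables moves all dependence on $\theta$ into the gradient term and the $h$ term. The second derivative of a free energy does not exceed the thermal average of the second derivative of the functional. Therefore

$$\partial_\theta^2F(w^\theta)\le B(w^\theta),\qquad B=C\sum_x\big\langle L^{-2}|A_x|^2+|h||A_x|\big\rangle_{\rm th}, \tag{16}$$

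where the sum has $O(L^3)$ terms. By Eq. (15), $(\mathsf EB^2)^{1/2}\le C(L+|h|L^3)$.

Now average over all $w_X$ with $X\not\subset\Omega$, and call the results $F_\Omega$ and $B_\Omega$. The remaining terms are all rotated by the same angle. So $g(\theta)=F_\Omega(w^\theta)$ is $2\pi$-periodic, and $g''\le B_\Omega(w^\theta)$.

The derivative $g'$ has a zero in every period. Integrating from the nearest zeros on the left and on the right gives $|g'|\le\int_0^{2\pi}B_\Omega(w^\theta)\,d\theta$. For a uniform rotation $R$, with $w^R(A)=w(AR)$, it follows that

$$\Big(\mathsf E\big[F_\Omega(w^R)-F_\Omega(w)\big]^2\Big)^{1/2}\le C(L+|h|L^3). \tag{17}$$

Take $O\in W_X$ and a polynomial $f$ in finitely many of the random coefficients. The derivative of $F$ with respect to $w_X$ in the direction $O$ is $\partial_OF=\langle O\rangle_{\rm th}$. Integration by parts over the disorder gives

$$\langle fO\rangle=\mathsf E[\Psi F],\qquad \Psi=-p^{-1}\partial_O(pf).$$

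The function $\Psi$ is local, has zero mean, and is square integrable by assumption 3. Put $O^R(A)=O(AR)$ and $f^R(w)=f(w^{R^{-1}})$. Since $p$ is invariant, $\langle f^RO^R\rangle=\mathsf E[\Psi(w)F(w^R)]$.

For large $L$, at least $L^3/2$ translates $\Psi_x$ depend only on the terms inside $\Omega$. Each of them satisfies

$$\mathsf E\big\{\Psi_x\,[F_\Omega(w^R)-F_\Omega(w)]\big\}=\langle f^RO^R\rangle-\langle fO\rangle .$$

Distant translates are independent, so $\mathsf E(\sum_x\Psi_x)^2\le CL^3$. Summing over $x$ and applying the Schwarz inequality with Eq. (17), we bound the modulus of the right-hand side by $C(L^{-1/2}+|h|L^{3/2})$. The choice $L\approx|h|^{-1/2}$ gives, for small $h$ and all large $N$,

$$\big|\langle f^RO^R\rangle-\langle fO\rangle\big|\le C|h|^{1/4}. \tag{18}$$

Here $C$ depends on $f$, $O$ and the distribution of the disorder. All such averages are thus isotropic in the limit. It remains to extract information about $\bar A$ itself.

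**Model I.** As in Ref. [4], we neglect thermal fluctuations. We let $\Theta\to0$ at fixed $N$, so that $A$ is an absolute minimum of $\mathcal F$ and Eq. (18) still holds. Define

$$\bar A=\lim\langle A_x\rangle,\qquad a_x=A_x-\bar A,\qquad \rho^2=\lim\langle|a_x|^2\rangle .$$

In this part all constants are also independent of $\lambda$. Equation (18) is used only in the limit, where its constant plays no role.

Let $\hat t=-K\nabla^2$, with $\nabla^2$ the lattice Laplacian. The GL equation is

$$\hat tA_x+\tfrac12V'(A_x)+A_x\eta_x=\tfrac12h . \tag{19}$$

At the site where $|A_x|$ is largest, $(A_x,\hat tA_x)\ge0$. Equation (19) then gives $|A_x|\le C$ everywhere.

Next we bound the gradients. Let $\gamma^2$ be the sum of $\langle|A_y-A_x|^2\rangle$ over the three bond directions. Comparison with a uniform minimum of $V$ gives

$$K\gamma^2+\langle V\rangle-V_{\min}\le|\langle\operatorname{tr}\eta_xQ(A_x)\rangle|+C|h| .$$

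Write the first term on the right as a sum over wave vectors. Apply the Schwarz inequality with weight $1/\epsilon_{\mathbf k}$ for $\eta$ and weight $\epsilon_{\mathbf k}$ for $Q$, where $\epsilon_{\mathbf k}=\sum_i(2-2\cos k_i)$. In three dimensions $N^{-3}\sum_{\mathbf k\ne0}\epsilon_{\mathbf k}^{-1}\le C$. The term is therefore at most $C\lambda\gamma+CN^{-3/2}$, where the last contribution comes from $\mathbf k=0$. In the limit,

$$\gamma\le C\lambda,\qquad\langle V\rangle-V_{\min}\le C\lambda^2 . \tag{20}$$

Equation (18) with $f=1$ shows that $\lim\langle Q(A_x)\rangle\propto\mathbb 1$. Hence

$$|Q^{(a)}(\bar A)|\le C\rho . \tag{21}$$

To reach $S$, take $u=u_+$ or $u=u_\times$ and consider the correlation functions

$$\alpha_x=\lim\langle fa_x\rangle,\qquad c_x=\lim\langle f\,(A_x,A_xu)\rangle,\qquad f=\lambda^{-2}\operatorname{tr}(\eta_0u).$$

By Eq. (18), $c_x$ is the same for $u_+$ and $u_\times$.

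Write $\frac12V'(\bar A+a)=\frac12V'(\bar A)+\mathcal Ma+v(a)$, where $v$ contains the quadratic and cubic terms. We do not assume $V'(\bar A)=0$. Multiplying Eq. (19) by $f$ and averaging, we obtain the exact relations

$$(\hat t+\mathcal M)\alpha_x=-\delta_{x0}\bar Au-r_x,\qquad c_x=2(\bar Au,\alpha_x)+r'_x , \tag{22}$$

$$r_x=\lim\langle f\,[a_x\eta_x+v(a_x)]\rangle,\qquad r'_x=\lim\langle f\,(a_x,a_xu)\rangle .$$

Since $|f|\le C/\lambda$ and $|\eta_x|\le C\lambda$, the term with $a_x\eta_x$ is at most $C\rho$. Along a bond, $v(a)$ and $(a,au)$ change by at most $C(|a_x|+|a_y|)|A_x-A_y|$. After averaging with $f$, this change is at most $C\rho\gamma/\lambda\le C\rho$ by Eq. (20). Thus, uniformly in $x$,

$$|\hat tr_x|+|\hat tr'_x|\le C\rho . \tag{23}$$

Let $D(t)=\det(t+\mathcal M)$, a polynomial of degree 18 with leading coefficient 1. The matrix $D(t)(t+\mathcal M)^{-1}$ is also a polynomial in $t$, and both have bounded coefficients. Apply the finite-difference operator $\hat tD(\hat t)$ to $c_x$. Equations (22) and (23) give

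$$\hat tD(\hat t)\,c_x=-2\,\Pi_u(\hat t)\,\delta_{x0}+O(\rho),\qquad \Pi_u(t)=tD(t)\big(\bar Au,(t+\mathcal M)^{-1}\bar Au\big). \tag{24}$$

Subtract Eq. (24) for $u_\times$ from the same equation for $u_+$. The left-hand sides cancel. Expansion at large $t$ shows that

$$\Pi_{u_+}(t)-\Pi_{u_\times}(t)=-\Lambda t^{17}+\text{lower powers},$$

with $\Lambda$ given by Eq. (6) at $\bar A$. Choose $x$ at 17 steps from the origin along a lattice axis. There $\hat t^{17}\delta_{x0}=(-K)^{17}$, and all lower powers give zero. Hence $|\Lambda|\le C\rho$ for every pair $\mathbf e_1,\mathbf e_2$. With Eqs. (6), (7) and (21) this proves

$$\boxed{\;|Q^{(a)}(\bar A)|+|\beta_{15}|\,|S^{(a)}(\bar A)|^2\le C\rho ,\;} \tag{25}$$

*where $C$ does not depend on the strength of the disorder.*

For $\beta_{15}\ne0$, fluctuations about a nonzero matrix other than BW therefore cannot be made small by weakening the disorder. If $\rho\to0$ along a sequence $\lambda\to0$, then by Eqs. (20) and (25) every limit point of $\bar A$ is an absolute minimum of $V$ of the form (1). If $V$ has no such minimum, $\rho$ stays above a positive constant for all small $\lambda$.

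**Model II.** Here no smallness of fluctuations is needed, and $\Theta$ and $\beta_{15}$ are arbitrary. Let $A_\ell$ be the mean of $A_x$ over a cube of side $\ell$. As in Ref. [4], the order parameter of a phase is its average over a large volume. That is, the phase has order parameter $\bar A$ if

$$\lim_{\ell\to\infty}\lim\,\langle|A_\ell-\bar A|^2\rangle=0 . \tag{26}$$

Let $O(A)$ be $\operatorname{tr}Qu$ or $|\operatorname{tr}Su|^2$, with $u$ real and symmetric. Both are invariant under spin rotations, gauge transformations and time reversal. Hence $O(A_\ell)$ is a finite sum of elements of the spaces $W_X$, and Eq. (18) gives

$$\lim\langle O(A_\ell R)-O(A_\ell)\rangle=0 .$$

Now let $\ell\to\infty$. Equations (15) and (26) and the Schwarz inequality give $O(\bar AR)=O(\bar A)$ for every $R$.

The first choice of $O$ yields Eq. (2). For the second, consider the real traceless symmetric tensors $u$ with $\operatorname{tr}S(\bar A)u=0$. They form a rotation-invariant subspace of dimension at least three in an irreducible five-dimensional space. This subspace must be the whole space, which is Eq. (3). Therefore, *in Model II, any phase obeying Eq. (26) has*

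$$\boxed{\;\bar A=\frac{\Delta}{\sqrt3}\,e^{i\varphi}R\qquad\text{or}\qquad\bar A=0 .\;} \tag{27}$$

An equal-spin-pairing matrix has rank at most two, so none has the BW form. This excludes the whole family of robust A-like phases of Ref. [5], whatever their energy.

## 5. B PHASE IN MAGNETIC FIELD

A magnetic field adds to $V$ the terms

$$i\zeta e_{\mu\nu\lambda}(AA^\dagger)_{\mu\nu}H_\lambda+\kappa\,|\mathbf H^TA|^2 . \tag{28}$$

They are invariant under orbital rotations. They are also linear in the matrix $U$ of Section 2, so they do not change Eq. (6). The necessary conditions of Section 3 and Eqs. (25) and (27) therefore hold in the field.

Reference [4] considers the B₂ state with real amplitudes $\Delta_{\uparrow\uparrow},\Delta_{\downarrow\downarrow},\Delta_{\uparrow\downarrow}$. In its orbital frame $Q$ and $S$ are diagonal. Up to a common phase of $S$,

$$Q_{11}=Q_{22}=\tfrac12(\Delta_{\uparrow\uparrow}^2+\Delta_{\downarrow\downarrow}^2),\qquad S_{11}=S_{22}=\Delta_{\uparrow\uparrow}\Delta_{\downarrow\downarrow},\qquad Q_{33}=S_{33}=\Delta_{\uparrow\downarrow}^2 .$$

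Fomin imposed $Q_{11}=Q_{33}$ and found a splitting $\Delta_{\uparrow\uparrow}-\Delta_{\downarrow\downarrow}\propto\zeta H$. Under that constraint,

$$S_{33}-S_{11}=\tfrac12(\Delta_{\uparrow\uparrow}-\Delta_{\downarrow\downarrow})^2 . \tag{29}$$

Any such splitting violates Eq. (3).

The undistorted matrix (1), on the other hand, is not stationary in the field. Consider the variation $\bar A\to\bar A+\epsilon\bar Au$ with $u$ traceless and symmetric. The zero-field potential has no linear term, by isotropy. The $\zeta$ term vanishes because $\bar AU\bar A^\dagger$ is real and symmetric. The $\kappa$ term changes in the first order by $\frac23\epsilon\kappa\Delta^2\,\mathbf H^TRuR^T\mathbf H$, which is nonzero for a suitable $u$.

For $\kappa H\ne0$ and $\beta_{15}\ne0$ the iteration scheme thus has no consistent solution with $\bar A\ne0$. In Model I the fluctuations stay bounded away from zero as $\lambda\to0$.

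In Model II the field allows further random terms, proportional to $\operatorname{Re}[(\mathbf H^TA_x)_j(\mathbf H^TA_y)_l^*]$. They describe random corrections to the susceptibility. If they are included in $W_X$, the argument leading to Eq. (27) also makes $\operatorname{Re}[(\mathbf H^T\bar A)_j(\mathbf H^T\bar A)_l^*]$ isotropic. For the matrix (1) this tensor has rank one. Hence $\bar A=0$ in any nonzero field.

These statements concern an infinite isotropic sample without dipole energy. In a weak field the distortion of the B phase is small, and the dipole energy or the walls can fix its orientation before the disorder becomes effective.

## 6. CONCLUSIONS

Robustness removes the random torque only in the first order. For $\beta_{15}\neq0$ the second order gives the further condition $\bar A_{\mu j}\bar A_{\mu l}\propto\delta_{jl}$. This reduces the 13-parameter robust family to the five-parameter BW family, whose orbital rotations can be undone by spin rotations.

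On a lattice with isotropic gradient energy the conclusion does not depend on an expansion. With Fomin's interaction alone, and $\beta_{15}\ne0$, only the BW state can have arbitrarily small fluctuations. With all allowed random terms of second and fourth degree, however weak, it is the only possible nonzero average order parameter.

We have not proved that BW order does survive at zero field. In Model I we have not excluded a nonzero average of another form accompanied by finite fluctuations, and the constant in Eq. (25) has not been optimized. For $K_2+K_3\ne0$ our result is perturbative. Finally, $\bar A=0$ excludes neither quasi-long-range order nor order in composite quantities such as $AA^T$, so it does not imply the absence of superfluidity.
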